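\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Lim}{Lim}
\numberwithin{equation}{section}
\journal{}

\begin{document}

\begin{frontmatter}

\title{The complete Borel reducibility order of $E(L_r,p)$'s and $E(\ell_r,p)$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a separable Banach space $X$, let $E(X,p)=X^{\N}/\ell_p(X)$. Ding determined when $E(L_r,p)\le_B E(L_s,q)$ under the restrictions $r,s\le 2$ and $s\le q$. We determine it for all $r,s,p,q\in[1,+\infty)$, and also when either function space is replaced by a sequence space.

For these spaces, $E(X,p)\le_B E(Y,q)$ holds exactly when $X$ H\"older$(\frac pq)$ embeds into $\ell_q(Y)$. We show that this equivalence fails for general Banach spaces.
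\end{abstract}

\begin{keyword}
Borel reducibility \sep H\"older($\alpha$) embeddability \sep mixed norm spaces
\MSC 03E15 \sep 46B80 \sep 46B85
\end{keyword}

\end{frontmatter}

\section{Introduction}

Dougherty and Hjorth \cite{DH} proved that $\mathbb R^{\N}/\ell_p\le_B\mathbb R^{\N}/\ell_q$ if and only if $p\le q$. Ding \cite{ding} studied the vector-valued relations $E(X,p)=X^{\N}/\ell_p(X)$. He showed that a H\"older$(\frac pq)$ embedding of $X$ into $\ell_q(Y)$ is sufficient for $E(X,p)\le_B E(Y,q)$, and that such embeddings of all finite subsets of $X$, with a common constant, are necessary. For $r,s\le2$ and $s\le q$ he deduced that
$$E(L_r,p)\le_B E(L_s,q)\iff p\le q,\ \frac rp\ge\frac sq.$$
We remove all restrictions on the exponents.

\begin{theorem}\label{main}
Let $r,s,p,q\in[1,+\infty)$. Then $E(L_r,p)\le_B E(L_s,q)$ if and only if one of the following holds:
\begin{enumerate}
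\item[(1)] $p=q$, and either $r\in\{2,s\}$ or $s\le r\le 2$;
\item[(2)] $p<q$, $r\le 2$ and $\frac rp\ge\min\{1,\frac sq,\frac 2q\}$;
\item[(3)] $p<q$, $r>2$ and $\frac rp=\frac sq$.
\end{enumerate}
\end{theorem}

This is part of a classification which includes the sequence spaces.

\begin{theorem}\label{table}
Let $r,s,p,q\in[1,+\infty)$, $X\in\{\ell_r,L_r\}$ and $Y\in\{\ell_s,L_s\}$. The relation $E(X,p)\le_B E(Y,q)$ fails for $p>q$. For $p=q$, it holds if and only if $X$ is isomorphic to $\ell_p$ or to a subspace of $Y$. For $p<q$, it holds if and only if $t=rq/p$ satisfies the condition in this table:
$$\begin{array}{l|c|c}
 & Y=\ell_s & Y=L_s\\ \hline
r\le 2 & t\ge\min\{q,s\} & t\ge\min\{q,s,2\}\\
r>2,\ X=\ell_r & t\in\{q,s\} & t\in\{q,s\}\\
r>2,\ X=L_r & \mbox{never} & t=s
\end{array}$$
Whenever it holds, $X$ H\"older$(\frac pq)$ embeds into $\ell_q(Y)$.
\end{theorem}

The comparisons involving $c_0$ and $C[0,1]$ follow from \cite[Section 6]{ding}, so all classical spaces considered there are now covered. In particular, $E(L_r,p)\not\le_B E(\ell_r,p)$ for $r\ne2$, and $E(L_r,p)\not\le_B E(L_r,q)$ for $r>2$ and $p<q$. This answers Question 7.2 and the reducibility part of Question 7.3(2) of \cite{ding}.

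In \cite{ding2}, Ding proved that finite H\"older embeddability characterizes reducibility for the restrictions of $E(X,p)$ to products of finite sets. The strongest finite obstruction we know of is due to Naor \cite{naor}, following Naor and Schechtman \cite{NS}: for $2<r<s$, the largest H\"older exponent of an embedding of $L_r$ into $L_s$ is $r/s$. Embeddings into sequence spaces were studied by Kalton and Randrianarivony \cite{KR}, Albiac and Baudier \cite{AB}, and Baudier \cite{baudier}. The relations $E(\ell_r,p)$ are also the subject of a note by Gao and Yin \cite{GY}. We have not been able to consult that note, and some cases concerning sequence spaces may appear in it.

Finite obstructions cannot prove Theorem~\ref{main}. For example, $L_r$ finitely H\"older$(\frac rq)$ embeds into $\ell_q$ when $2<r\le q$, yet $E(L_r,r)\le_B E(L_s,q)$ only for $s=q$. We use instead a necessary condition involving the whole space, which we call rough H\"older embeddability. The main work is to turn such an embedding into linear information about disjoint vectors in the target.

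The last assertion of Theorem~\ref{table} does not extend to all spaces.

\begin{theorem}\label{counter}
For each $q\in[1,+\infty)$ there is a separable Banach space $Y$ such that $E(c_0,p)\le_B E(Y,q)$ for all $p\in[1,q]$, while $c_0$ has no H\"older embedding into $\ell_q(Y)$.
\end{theorem}

Section 2 collects notation and known results. Section 3 gives the necessary condition, and section 4 the embeddings. Sections 5 and 6 contain the obstructions. Theorems~\ref{main} and \ref{table} are proved in section 7, and Theorem~\ref{counter} in section 8.

\section{Basic notation}

For equivalence relations $E,F$ on Polish spaces, $E\le_B F$ means that some Borel map $\theta$ satisfies $xEy\iff\theta(x)F\theta(y)$. We write $E\sim_BF$ when each is reducible to the other.

Throughout, $p,q,r,s\in[1,+\infty)$, $\alpha\in(0,1]$ and $t=r/\alpha$. Constants implicit in $\lesssim$ and $\asymp$ depend only on the exponents and on the constant of any embedding under discussion. The unit circle is $\T$, and $C_m\subseteq\T$ is the group of $m$-th roots of unity. In sections 5 and 6 the domains $\ell_r$ and $L_r$ have complex scalars. As real spaces they are isomorphic to their real versions.

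A \emph{H\"older$(\alpha)$ embedding} is a map $T$ such that $\|Tx-Ty\|$ lies between two positive constant multiples of $\|x-y\|^\alpha$.

\begin{definition}\label{rough}
A map $F:X\to Z$ is an \emph{$(\alpha,\eta)$-map} if
$$\|F(x)-F(y)\|\le\|x-y\|^\alpha+\eta\qquad(x,y\in X).$$
We say that $X$ \emph{roughly H\"older$(\alpha)$ embeds} into $Z$, and write $X\prec_\alpha Z$, if there is $c>0$ such that for all $R,\eta>0$ some $(\alpha,\eta)$-map $F$ satisfies
$$\|F(x)-F(y)\|\ge c\|x-y\|^\alpha-\eta\qquad(\|x\|,\|y\|\le R).$$
\end{definition}

This property passes to spaces isomorphic to subspaces of $X$. We use the following known facts.

\begin{enumerate}
\item[(F1)] Let $X,Y$ be separable and infinite dimensional. If $X$ H\"older$(\frac pq)$ embeds into $\ell_q(Y)$, then $E(X,p)\le_BE(Y,q)$. The latter implies $p\le q$ and $\operatorname{type}X\ge\frac pq\min\{q,\operatorname{type}Y\}$, where $\operatorname{type}$ denotes the supremum of the types. Also, $\ell_r$ and $L_r$ H\"older$(\alpha)$ embed into $\ell_t$ and $L_t$ respectively. See \cite[Theorems 1.1--1.3 and the proof of Theorem 6.3]{ding}.

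\item[(F2)] The space $\ell_r(\ell_2)$ embeds linearly into $L_r$, and $L_r$ embeds linearly into $L_s$ for $s\le r\le2$. For $r\le2$, stable random variables give a linear map $J$ from $L_r$ to the measurable functions on $[0,1]$ such that $\|Jf\|_\rho=\kappa_\rho\|f\|_r$, with $0<\kappa_\rho<\infty$, for every $0<\rho<r$. See \cite{BL}.

\item[(F3)] The unit ball of $\ell_q(L_s)$ is uniformly homeomorphic to that of a Hilbert space \cite[Chapter 9]{BL}.

\item[(F4)] $L_s$ has cotype $\max\{s,2\}$ and Enflo type $u=\min\{s,2\}$ (see \cite{IHV}). The latter means that, for every map $\{0,1\}^k\to L_s$, the mean $u$-th power of the diagonal lengths is at most a constant times $k$ times the mean $u$-th power of the edge lengths.

\item[(F5)] Split $\{1,\dots,kL\}$ into $k$ sets of size $L$, and form $S$ by choosing one element from each, uniformly and independently. For $\beta\ge1$ and $a_l\ge0$, Rosenthal's inequality \cite{rosenthal} gives
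$$\E\Big(\sum_{l\in S}a_l\Big)^\beta\lesssim\frac1L\sum_{l=1}^{kL}a_l^\beta+\Big(\frac1L\sum_{l=1}^{kL}a_l\Big)^\beta.$$
\end{enumerate}

An \emph{$L_s$-pseudometric} is a pseudometric which on each finite set has the form $\|f(x)-f(y)\|_s$ for a map $f$ into $L_s$. This class is closed under $\ell_s$-averages. It is also closed under pointwise ultralimits, because ultraproducts of $L_s$-spaces are $L_s$-spaces \cite{heinrich}.

Fix an ultrafilter on a set $\Sigma$, and write $\Lim=\lim_{\sigma_1}\cdots\lim_{\sigma_n}$. For a bounded map $H:\Sigma^n\to\ell_q(\ell_s)$, put
$$H^l=\lim_{\sigma_{l+1}}\cdots\lim_{\sigma_n}H,\qquad\delta_l(H)=\Lim\|H^l-H^{l-1}\|,$$
where limits of vectors are taken coordinatewise. Thus $H^n=H$, $H^0$ is a constant, and each $\delta_l$ is a seminorm. The next two lemmas are versions of the argument of Kalton and Randrianarivony \cite{KR}.

\begin{lemma}\label{tree}
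Let $u=\min\{q,s\}$.
\begin{enumerate}
\item[(1)] $\Lim\|H-H^0\|^u\le\sum_l\delta_l(H)^u$.
\item[(2)] If $H$ takes values in $\ell_u$, then $\Lim\|H\|^u=\|H^0\|^u+\sum_l\delta_l(H)^u$.
\item[(3)] If $H'$ is bounded and does not depend on $\sigma_l$, then $\delta_l(H)=\delta_l(H-H')\le2\Lim\|H-H'\|$.
\end{enumerate}
\end{lemma}

{\bf Proof.} If $y_\sigma$ is bounded and tends to $0$ coordinatewise, then
$$\lim\|x+y_\sigma\|^u\le\|x\|^u+\lim\|y_\sigma\|^u,$$
with equality in $\ell_u$. To see this, approximate $x$ by a finitely supported vector. Iteration gives (1) and (2). Clause (3) follows from $\delta_l(H')=0$ and the lower semicontinuity of the norm under coordinatewise limits. \hfill$\Box$

\begin{lemma}\label{KR}
If $\ell_r\prec_\alpha\ell_q(\ell_s)$, then $t\ge\min\{q,s\}$.
\end{lemma}

{\bf Proof.} Take $F$ as in Definition~\ref{rough} with $R=n$ and $\eta=1$. Use a free ultrafilter on $\N$, and let $H=F(e_{\sigma_1}+\dots+e_{\sigma_n})$. Then $\delta_l(H)\le4$. Comparing two successive tuples through $H^0$ gives $c(2n)^{1/t}-1\le8n^{1/\min\{q,s\}}$ for all $n$. \hfill$\Box$

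\section{Borel reducibility between $E(X,p)$'s}

We adapt the category argument of \cite{DH,ding}. The difference is that the test points are selected during the construction, so they need not lie in finite sets fixed beforehand.

\begin{theorem}\label{necessary}
Let $X,Y$ be nonzero separable Banach spaces, $p\le q$ and $\alpha=p/q$. If $E(X,p)\le_BE(Y,q)$, then $X\prec_\alpha\ell_q(Y)$.
\end{theorem}

{\bf Proof.} Let $D$ be a countable dense subgroup of $X$, with the discrete topology. Restrict a Borel reduction $\theta$ to $D^{\N}$. For finitely supported $h\in D^{\N}$, the map $\Delta_h(x)=\theta(x+h)-\theta(x)$ is Borel into $\ell_q(Y)$. Choose dense open sets $O_i$ such that $C=\bigcap_iO_i$ is invariant under finite changes, and $\theta$ and all $\Delta_h$ are continuous on $C$.

\emph{Claim.} There is $k\ge1$ such that, for every $\varepsilon>0$, some $T:D\to\ell_q(Y)$ satisfies
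$$4^{-k}\|u-v\|^p\le\|Tu-Tv\|^q\le4^k\|u-v\|^p\quad\mbox{if }\varepsilon\le\|u-v\|^p\le2^{-k}.$$

Suppose that this fails for each $k$, as witnessed by $\varepsilon_k$. Let $U\subseteq D^{\N}$ be a basic open set determined by an initial segment, and let $n$ lie beyond that segment. Consider $T(u)=\Delta_{ue_n}(x')$ for some $x'\in U\cap C$. The failure of the claim gives $x\in U\cap C$ and $w\in D$ with
\begin{equation}\label{bad}
\varepsilon_k\le\|w\|^p\le2^{-k},\qquad\frac{\|\Delta_{we_n}(x)\|^q}{\|w\|^p}\notin[4^{-k},4^k].
\end{equation}

Fix a nondecreasing sequence $k(i)$ taking each value $k\ge1$ exactly $\lceil4/\varepsilon_k\rceil$ times. Start with $U_0=D^{\N}$ and $l_0=0$. Given $U_i$ and $l_i$, choose $n_i,x_i,w_i$ as in (\ref{bad}) for $U_i$ and $k(i)$. Put $h_i=w_ie_{n_i}$, $z_i=\Delta_{h_i}(x_i)$ and $h_S=\sum_{j\in S}h_j$. Choose $l_{i+1}>l_i$ so that $z_i$ has norm less than $2^{-i}$ on $[l_{i+1},\infty)$. Then choose a basic neighborhood $U_{i+1}\subseteq U_i$ of $x_i$, fixing coordinate $n_i$, such that for all $S\subseteq\{0,\dots,i\}$:
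\begin{enumerate}
\item[(i)] $U_{i+1}+h_S\subseteq O_i$;
\item[(ii)] $\Delta_{h_S}$ and $\theta\upharpoonright l_{i+1}$ oscillate by less than $2^{-i-1}$ in norm on $U_{i+1}\cap C$.
\end{enumerate}
Since $x_i,x_i+h_i\in U_i\cap C$, the vector $z_i$ also has norm at most $2^{-i}$ on $[0,l_i)$.

Let $y$ be the common point of the $U_i$. By (i), $y+h_S\in C$ for every $S\subseteq\N$. For $S\subseteq\{0,\dots,i-1\}$, the vector
$$\theta(y+h_S+h_i)-\theta(y+h_S)=\Delta_{h_i}(y)+\Delta_{h_S}(y+h_i)-\Delta_{h_S}(y)$$
is within $2^{1-i}$ of $z_i$, by (ii). Now telescope and use the continuity of $\theta$ on $C$. For every $S\subseteq\N$, the sequence $\theta(y+h_S)-\theta(y)$ differs from $\sum_{i\in S}z_i\upharpoonright[l_i,l_{i+1})$ by an element of $\ell_q(Y)$. Hence
\begin{equation}\label{sums}
\sum_{i\in S}\|w_i\|^p<\infty\iff\sum_{i\in S}\|z_i\|^q<\infty.
\end{equation}

The terms $\|w_i\|^p$ with $k(i)=k$ are at most $2^{-k}$ and have sum at least $4$. By (\ref{bad}), some set $S_k$ of these indices satisfies either
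$$1\le\sum_{S_k}\|w_i\|^p\le2,\qquad\sum_{S_k}\|z_i\|^q\le2\cdot4^{-k},$$
or
$$2^{-k}\le\sum_{S_k}\|w_i\|^p\le2^{1-k},\qquad\sum_{S_k}\|z_i\|^q\ge1.$$
The union of infinitely many $S_k$ of the same kind contradicts (\ref{sums}). This proves the claim.

Put $\rho=2^{-k/p}$ and $A=4^{k/q}$. For $0<\delta<\rho/4$, take $T$ from the claim with $\varepsilon=\delta^p$. If $\|u-v\|<\delta$, comparison with a point $w\in D$ satisfying $2\delta<\|w-u\|<3\delta$ gives $\|Tu-Tv\|\le2A(4\delta)^\alpha$. Let $\pi(x)\in D$ be within $\delta$ of the image of $x$ under the $2$-Lipschitz radial retraction onto the ball of radius $\rho/4$. Then
$$\|T\pi(x)-T\pi(y)\|\le2A\|x-y\|^\alpha+O(\delta^\alpha)$$
everywhere. On that ball, the left side is at least $A^{-1}\|x-y\|^\alpha-O(\delta^\alpha)$. Given $R$ and $\eta$, put $\lambda=4R/\rho$. For small $\delta$, the map $F(x)=(2A)^{-1}\lambda^\alpha T\pi(x/\lambda)$ satisfies Definition~\ref{rough} with $c=1/(2A^2)$. \hfill$\Box$

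\section{H\"older$(\alpha)$ embeddability into sequence spaces}

We apply the Mazur map to Haar coefficients, and then sum over scales in the manner of Assouad \cite{assouad}. The upper estimate below uses the stopping argument familiar from tent space duality \cite{CMS}.

\begin{lemma}\label{haar}
Let $1\le u\le2$. There is a map $W$ from the unit ball of complex $L_\infty[0,1]$ to complex $\ell_u$ such that, for each finite $v\ge u$ with $v>1$,
$$\|f-g\|_2^2\lesssim\|Wf-Wg\|_u^u\lesssim\|f-g\|_v^u.$$
\end{lemma}

{\bf Proof.} Index the orthonormal Haar basis by dyadic intervals, counting $[0,1]$ twice to include the constant function. Let $a_I,b_I$ be the coefficients of $f,g$, and put $Wf=(|a_I|^{2/u-1}a_I)_I$. With $d_I=|a_I-b_I|$ and $e_I=|a_I|+|b_I|$, we have
$$\|Wf-Wg\|_u^u\asymp\sum_Id_I^ue_I^{2-u}\ge\sum_Id_I^2=\|f-g\|_2^2.$$
Bessel's inequality gives $\sum_{I'\subseteq I}e_{I'}^2\le4|I|$. Therefore
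$$A_I=\Big\{x\in I:\sum_{I':\,x\in I'\subseteq I}e_{I'}^2/|I'|\le8\Big\}$$
has measure at least $|I|/2$. For each $x$, considering the largest $I$ with $x\in A_I$ shows that $\sum_{I:x\in A_I}e_I^2/|I|\le8$. By H\"older's inequality,
\begin{align*}
\sum_Id_I^ue_I^{2-u}&\le2\int_0^1\sum_{I:x\in A_I}\Big(\frac{d_I^2}{|I|}\Big)^{u/2}\Big(\frac{e_I^2}{|I|}\Big)^{1-u/2}dx\\
&\lesssim\int_0^1\Big(\sum_{I\ni x}\frac{d_I^2}{|I|}\Big)^{u/2}dx.
\end{align*}
The Haar square function is bounded on $L_v$, so this is $\lesssim\|f-g\|_v^u$. \hfill$\Box$

\begin{theorem}\label{embed}
If $r\le2$, $\alpha<1$ and $1\le u\le t$, then $L_r$ H\"older$(\alpha)$ embeds into $\ell_u$.
\end{theorem}

{\bf Proof.} Put $\rho=\alpha u$, so that $\rho\le r$ and $\rho<u$. First let $u\le2$. For a real measurable function $g$, define
$$Tg=\big(2^{k\alpha}(W(e^{\ii2^{-k}g})-W(1))\big)_{k\in\mathbb Z}.$$
For $v>\rho$ and $y\in\mathbb R$ we have $\sum_k2^{k\rho}|e^{\ii2^{-k}y}-1|^v\asymp|y|^\rho$. Thus Lemma~\ref{haar} gives $\|Tg-Tg'\|_u\gtrsim\|g-g'\|_\rho^\alpha$, and also the reverse inequality if $u>1$. For $u>1$ the required embedding is therefore $T$ if $\rho=r$, and $T\circ J$ if $\rho<r$, with $J$ from (F2).

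If $u=1$, choose $\alpha<\rho'<1$ and $1<v<\rho'/\alpha$. Then
$$\|Tg-Tg'\|_1\lesssim\sum_k2^{k\alpha}\min\big\{1,(2^{-k}\|g-g'\|_{\rho'})^{\rho'/v}\big\}\lesssim\|g-g'\|_{\rho'}^\alpha.$$
Since $\rho,\rho'<r$, the map $T\circ J$ works again.

Finally let $u>2$. The space $L_r$ H\"older$(\rho/2)$ embeds into $\ell_2$, by the case already proved if $\rho<2$, and trivially if $\rho=r=2$. Compose with a H\"older$(2/u)$ embedding of $\ell_2$ into $\ell_u$ from (F1). \hfill$\Box$

\section{Collapsing circles}

We construct unit circles in the domain on which any finitely many coordinates of an $(\alpha,\eta)$-map are almost constant. It is essential that neither $\eta$ nor the distance of the circles from the origin depends on the number of coordinates.

The first lemma is a variant of the torus inequalities of Enflo \cite{enflo} and of Mendel and Naor \cite{MN}. Let $m\ge2$ and $n=m^2$. For $\zeta\in C_m$, let $\zeta_i\in C_m^n$ have $\zeta$ in place $i$ and $1$ elsewhere. Choose $x\in C_m^n$, $i\le n$ and $\xi\in\{1,e^{2\pi\ii/m}\}^n$ uniformly and independently. Note that
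\begin{equation}\label{step}
\|x\xi-x\|_r\le2\pi m^{2/r-1},
\end{equation}
which tends to $0$ when $r>2$.

\begin{lemma}\label{torus}
For each $\varepsilon>0$ there is $A_\varepsilon$, independent of $m$ and $\zeta$, such that every map $w$ from $C_m^n$ to $\ell_q(L_s)$, or to an ultrapower of it, satisfies
$$\E\|w(x\zeta_i)-w(x)\|\le\varepsilon\max\|w\|+A_\varepsilon\E\|w(x\xi)-w(x)\|.$$
\end{lemma}

{\bf Proof.} Let $\chi$ be a character of $C_m^n$ which is nontrivial on exactly $\nu$ factors. Then $\E|\chi(\zeta_i)-1|^2\le4\nu/n$, whereas
$$\E|\chi(\xi)-1|^2\ge2-2\cos^\nu(\pi/m)\ge2-2e^{-\nu/n}\ge\nu/n.$$
By Parseval's identity, every Hilbert-valued map $g$ satisfies
$$\E\|g(x\zeta_i)-g(x)\|^2\le4\E\|g(x\xi)-g(x)\|^2.$$
Normalize $\max\|w\|=1$, and let $U$ be the homeomorphism in (F3). There are $A,A'$ such that, on the unit ball,
$$\|a-b\|\le\frac\varepsilon2+A\|Ua-Ub\|^2,\qquad\|Ua-Ub\|^2\le\frac\varepsilon{8A}+A'\|a-b\|.$$
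Take $g=U\circ w$ and $A_\varepsilon=4AA'$. The resulting inequality involves finitely many vectors, so it passes to ultrapowers. \hfill$\Box$

Consider the condition
\begin{equation}\tag{$*$}
t<\min\{s,2\},\qquad\mbox{or}\qquad r>2\mbox{ and }t\ne s.
\end{equation}
The last case of the next proof uses a form of the linear $X_p$ inequality of \cite{JMST}.

\begin{lemma}\label{invariant}
Assume $(*)$, and let $\varepsilon>0$. There are $\eta>0$, a space $V=\ell_r^n$, a nontrivial finite group $\Gamma$ of real-linear isometries of $V$, and $a,h\in V$ with $\|h\|=1$, having the following property. If $d=(d_j)_j$ is a sequence of $L_s$-pseudometrics on $V$ with
$$\|d(x,y)\|_q\le\|x-y\|^\alpha+\eta,\qquad\|d(\gamma x,\gamma y)-d(x,y)\|_q\le\eta$$
for all $x,y\in V$ and $\gamma\in\Gamma$, then
$$\|d(a+\zeta h,a+\zeta'h)\|_q\le\varepsilon\qquad(\zeta,\zeta'\in\T).$$
\end{lemma}

{\bf Proof.} We shall choose $k\le n$ and a large $m$. Let $M=C_m^n$. Let $\Gamma$ be generated by multiplications by elements of $M$, permutations of coordinates, and complex conjugations of single coordinates.

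Suppose first that the $d_j$ are exactly $\Gamma$-invariant on $M$, and that $\|d(x,y)\|_q\le2\|x-y\|^\alpha$ there. Fix $\zeta\in C_m$. If $y$ is obtained from $x\in M$ by multiplying each of $l$ coordinates by $\zeta$ or $\bar\zeta$, then $d_j(x,y)$ depends only on $l$. Call it $\lambda_j(l)$. Then $\|\lambda(l)\|_q\le4l^{1/t}$. We show that $k,n$ and an arbitrarily large $m$ can be chosen, independently of $d$ and $\zeta$, so that
\begin{equation}\label{small}
\|\lambda(k)\|_q\le\varepsilon k^{1/t}/2.
\end{equation}

{\sl Case 1.} $t<u=\min\{s,2\}$. Take $n=k$. Enflo type on $\{1,\zeta\}^k$ gives $\lambda_j(k)\lesssim k^{1/u}\lambda_j(1)$. So (\ref{small}) holds for large $k$ and all $m$.

{\sl Case 2.} $r>2$ and $t\ne s$. Fix $K\ge2$, and take $n=m^2\ge K$. For a given $j$, let $f:M\to L_s$ realize $d_j$. Choose $x\in M$ and distinct $i_1,\dots,i_K$ at random, and put
$$\beta_j=\E\|f(x\zeta_{i_1}\zeta_{i_2})-f(x\zeta_{i_1})-f(x\zeta_{i_2})+f(x)\|.$$
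Apply Lemma~\ref{torus} to $w(x)=f(x\zeta_{i_1})-f(x)$ for each fixed $i_1$. For every $\varepsilon'>0$ this gives
$$\beta_j\le2\varepsilon'\lambda_j(1)+4A_{\varepsilon'}\E\,d_j(x\xi,x).$$
By (\ref{step}), $\|\beta\|_q\to0$ as $m\to\infty$, uniformly in $d$ and $\zeta$.

Put $v_l=f(x\zeta_{i_l})-f(x)$. For $S\subseteq\{1,\dots,K\}$, the vector
$$f\Big(x\prod_{l\in S}\zeta_{i_l}\Big)-f(x)-\sum_{l\in S}v_l$$
is a sum of at most $K^2$ second differences, each of expected norm $\beta_j$. For some choice of $x,i_1,\dots,i_K$, all these vectors therefore have norm at most $2^KK^2\beta_j$. Subtracting the vectors belonging to two disjoint sets, we obtain, for every $S$ and all signs,
$$\Big|\,\Big\|\sum_{l\in S}\pm v_l\Big\|-\lambda_j(|S|)\Big|\le\beta_j':=2^{K+1}K^2\beta_j.$$

If $t>s$, then $u=\max\{s,2\}<t$. Cotype gives $K^{1/u}\lambda_j(1)\lesssim\lambda_j(K)+\beta'_j$, and hence
$$\|\lambda(1)\|_q\lesssim K^{1/t-1/u}+\|\beta'\|_q.$$
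Take $k=1$, then $K$ large, and then $m$ large.

If $t<s$, take $K=kL$. Apply (F5) pointwise to $|v_l|^2$ with exponent $s/2$, integrate, and use Khintchine's inequality. We get
$$\lambda_j(k)\lesssim k^{1/s}\lambda_j(1)+L^{-1/2}\lambda_j(K)+\beta'_j,$$
so that
$$\|\lambda(k)\|_q\lesssim k^{1/s}+L^{1/t-1/2}k^{1/t}+\|\beta'\|_q.$$
Since $2<t<s$, (\ref{small}) follows by taking $k,L$ large and then $m$ large.

Now let $h$ equal $k^{-1/r}$ on the first $k$ coordinates and $0$ on the others. Let $a$ equal $0$ on the first $k$ coordinates and $k^{-1/r}$ on the others. Given $d$ as in the statement, put
$$\bar d_j(x,y)=\Big(\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}d_j(\gamma x,\gamma y)^s\Big)^{1/s}.$$
These are invariant $L_s$-pseudometrics, and $\|\bar d(x,y)-d(x,y)\|_q\le|\Gamma|\eta$. For small $\eta$ we have $\|\bar d(x,y)\|_q\le2\|x-y\|^\alpha$ on the finite set $k^{-1/r}M$. Rescale (\ref{small}), and approximate $\zeta,\zeta'\in\T$ by elements of $C_m$. This gives
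$$\|d(a+\zeta h,a+\zeta'h)\|_q\le\varepsilon/2+|\Gamma|\eta+2(\pi/m)^\alpha+2\eta,$$
which is at most $\varepsilon$ when $m$ is large and then $\eta$ is small. \hfill$\Box$

The invariance will come from concentration of measure. This principle is due to Gromov and Milman \cite{GM}; see \cite{FLMT} for its use with embeddings of $\ell_r^n$. For a finite group $\Gamma$, let $\Sigma=\bigcup_{k\ge1}\Gamma^k$. Words of equal length carry the normalized Hamming distance, denoted $\operatorname{dist}$. We put $(\sigma\gamma)(i)=\sigma(i)\gamma$.

\begin{lemma}\label{filter}
There is an ultrafilter on $\Sigma$, along which the length tends to infinity, with the following property. Let $H$ be a bounded map from $\Sigma^n$ to a finite dimensional normed space or to $\ell_q(\ell_s)$. Suppose that replacing one variable by a word of the same length at distance at most $\delta$ changes $H$ by at most $\eta+\omega(\delta)$, where $\omega(\delta)\to0$ as $\delta\to0$. Then the coordinatewise limits satisfy
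$$\|\Lim H(\sigma_1\gamma,\dots,\sigma_n\gamma)-\Lim H(\sigma_1,\dots,\sigma_n)\|\le n\eta\qquad(\gamma\in\Gamma).$$
\end{lemma}

{\bf Proof.} Let $\mu_k$ be the uniform probability on $\Gamma^k$. Let $\mu$ be the finitely additive limit of the $\mu_k$ along a free ultrafilter on $\N$. Choose an ultrafilter $\mathcal U$ containing every set of $\mu$-measure $1$. Each $A\in\mathcal U$ then has $\mu(A)>0$.

On $\Gamma^k$, the function $\operatorname{dist}(\cdot,A)$ changes by at most $1/k$ when one letter changes, so its variance is at most $1/k$. Since it vanishes on $A$, its mean is at most $(k\mu_k(A))^{-1/2}$. Hence the $\delta$-neighborhood $A_\delta$ has $\mu$-measure $1$ for every $\delta>0$. As $\mu$ is invariant, $\{\sigma:\sigma\gamma\in A_\delta\}\in\mathcal U$.

For $n=1$ and a finite dimensional target, apply this to the set $A=\{\sigma:\|H(\sigma)-\lim H\|<\delta\}$ and let $\delta\to0$. For general $n$, change one variable at a time, fixing the earlier variables and taking limits in the later ones. For $\ell_q(\ell_s)$, apply the result to each finite set of coordinates. \hfill$\Box$

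\begin{definition}
A \emph{circle family} in $X$ is a uniformly bounded family of isometric maps $\varphi_\sigma:\T\to X$, together with an ultrafilter on its index set. Here $\T$ has the metric $|\zeta-\zeta'|$. A map $G$ \emph{$\varepsilon$-collapses} the family if
$$\lim_\sigma\|G(\varphi_\sigma(\zeta))-G(\varphi_\sigma(\zeta'))\|\le\varepsilon\qquad(\zeta,\zeta'\in\T).$$
\end{definition}

\begin{lemma}\label{collapse}
Consider one of the following situations:
\begin{enumerate}
\item[(A)] $X=\ell_r$, $(*)$ holds, and $W$ ranges over the ultrapowers of the spaces $\ell_q^N(L_s)$;
\item[(B)] $X=\ell_r$, and $W$ ranges over the finite dimensional spaces;
\item[(C)] $X=\ell_2$, $\alpha s>2$, and $W$ ranges over the spaces $\ell_q^N(\ell_s)$.
\end{enumerate}
For each $\varepsilon>0$ there are $\eta>0$ and a circle family in $X$ which is $\varepsilon$-collapsed by every $(\alpha,\eta)$-map $G:X\to W$, for every such $W$. In (C) we can also arrange that, for every $\zeta\in\T$,
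\begin{equation}\label{near}
\lim_\sigma\|G(\varphi_\sigma(\zeta))-w_\zeta\|\le\varepsilon,
\end{equation}
where $w_\zeta$ is the coordinatewise limit of $G(\varphi_\sigma(\zeta))$.
\end{lemma}

{\bf Proof.} If $\Gamma$ acts on $V=\ell_r^n$ by real-linear isometries and $\sigma\in\Gamma^k$, define an isometric embedding of $V$ into $\ell_r$ by
$$\Phi_\sigma x=k^{-1/r}(\sigma(1)x,\dots,\sigma(k)x).$$
We use disjoint sets of coordinates for different $k$. Then $\Phi_\sigma\gamma=\Phi_{\sigma\gamma}$ and $\|\Phi_\sigma x-\Phi_{\sigma'}x\|\le2\|x\|\operatorname{dist}(\sigma,\sigma')^{1/r}$. We use the ultrafilter of Lemma~\ref{filter}.

(A) Take $V,\Gamma,a,h$ from Lemma~\ref{invariant}, and put $\varphi_\sigma(\zeta)=\Phi_\sigma(a+\zeta h)$. The $N$ coordinates of $G$ give $L_s$-pseudometrics
$$d_j(x,y)=\lim_\sigma\|G_j(\Phi_\sigma x)-G_j(\Phi_\sigma y)\|.$$
They satisfy $\|d(x,y)\|_q=\lim_\sigma\|G(\Phi_\sigma x)-G(\Phi_\sigma y)\|$. Lemma~\ref{filter}, applied to the vector of these $N$ norms, gives $\|d(\gamma x,\gamma y)-d(x,y)\|_q\le2\eta$. For small $\eta$, Lemma~\ref{invariant} applies.

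(B) Take $V=\mathbb C$, $\Gamma=C_m$ and $\varphi_\sigma(\zeta)=\Phi_\sigma\zeta$. By Lemma~\ref{filter}, the norm limits of $G(\Phi_\sigma\zeta)$, $\zeta\in C_m$, are within $\eta$ of that of $G(\Phi_\sigma1)$. The family is thus $(2(\pi/m)^\alpha+4\eta)$-collapsed.

(C) Let $h_\sigma=\Phi_\sigma1$ be as in (B), with $r=2$. Let $n$ be a multiple of an integer $L$, and put
$$\varphi_{\sigma_1,\dots,\sigma_n}(\zeta)=\zeta n^{-1/2}(h_{\sigma_1}+\dots+h_{\sigma_n}).$$
The tuples of words of distinct lengths form a set in the iterated ultrafilter, and on this set we have a circle family. Fix $\zeta$, and write $H=(H_j)_{j\le N}=G(\varphi_{\sigma_1,\dots,\sigma_n}(\zeta))$. Define $H'$ in the same way, but omit the terms $h_{\sigma_l}$ with $L\mid l$. Put
$$a_j=\Lim\|H_j-H'_j\|,\quad b_j=\Lim\|H_j(\sigma_1,\dots,\sigma_n)-H_j(\sigma_2,\dots,\sigma_{n+1})\|.$$
Then $\|a\|_q\le L^{-\alpha/2}+\eta$ and $\|b\|_q\le(2/\sqrt n)^\alpha+\eta$. Lemma~\ref{tree}, applied to these two differences, gives
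$$\sum_{L\mid l}\delta_l(H_j)^s\le a_j^s,\qquad\sum_{l=2}^n|\delta_l(H_j)-\delta_{l-1}(H_j)|^s\le b_j^s.$$
On each residue class modulo $L$, the sequence $(\delta_l(H_j))_l$ therefore has $\ell_s$-norm at most $a_j+Lb_j$. Hence
$$\Lim\|H-H^0\|\le L^{1/s}(\|a\|_q+L\|b\|_q).$$
Since $1/s<\alpha/2$, this is at most $\varepsilon/4$ when $L$ is large, then $n$ is large, and then $\eta$ is small. This proves (\ref{near}), with $\varepsilon/4$ in place of $\varepsilon$.

By Lemma~\ref{filter}, $\|w_\zeta-w_1\|\le n\eta$ for $\zeta\in C_m$. Taking $m$ large and $\eta$ small gives the collapse, as in (B). \hfill$\Box$

\section{Rough H\"older$(\alpha)$ embeddability between Banach spaces}

In situation (A), let $Z=\ell_q(L_s)$. In (B) and (C), let $Z=\ell_q(\ell_s)$. We call the $\ell_q$-coordinates \emph{rows}, and write $\Pi_N$ for the projection onto the first $N$ rows. In (A), put $P_N=\Pi_N$. In (B) and (C), let $P_N$ keep only the first $N$ entries of the first $N$ rows. In all cases $P_Nz\to z$, and
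\begin{equation}\label{lower}
\|P_Nz\|^u+\|z-P_Nz\|^u\le\|z\|^u,\qquad u=\max\{q,s\}.
\end{equation}

\begin{lemma}\label{block}
In any of the situations (A)--(C), suppose that $\ell_r(X)\prec_\alpha Z$ with constant $c$, and that $r>2$ or $\alpha=1$. Then for every $K$ there are $N_0<\dots<N_K$ and $v_b\in(P_{N_b}-P_{N_{b-1}})Z$ such that
$$\frac c4|S|^{1/t}\le\Big\|\sum_{b\in S}v_b\Big\|\le2|S|^{1/t}\qquad(S\subseteq\{1,\dots,K\}).$$
In (A) and (C) the $v_b$ can be taken to occupy disjoint sets of rows, and consequently $t=q$.
\end{lemma}

{\bf Proof.} We build a product of circles and select $K$ rotations, each of which changes the image essentially in one block only.

{\sl Step 1. The product.} Let $0<\varepsilon<1$, $n$ and radii $\rho_1,\dots,\rho_n>0$ be given. They will be specified in Step 2. Take $\eta_i$ and a circle family $(\varphi^i_\sigma)$ from Lemma~\ref{collapse} for the tolerance $\varepsilon_i=\varepsilon2^{i-n-1}\rho_i^{-\alpha}$. Put
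$$B_i=1+\Big(\sum_{k>i}\rho_k\sup_{\sigma,\zeta}\|\varphi^k_\sigma(\zeta)\|\Big)^\alpha.$$
The tolerance depends only on $\varepsilon$, $\rho_i$ and the number of later circles. We may therefore choose the circles from the last one backwards, and $B_i$ is known as soon as those after the $i$-th are chosen.

For $x\in\T^n$, let $z(x)=(\rho_i\varphi^i_{\sigma_i}(x_i))_{i\le n}\in\ell_r(X)$. Take $F$ as in Definition~\ref{rough}, with $R$ bounding all $\|z(x)\|$, with $\eta\le\varepsilon$, and with $\eta\le\rho_i^\alpha\eta_i$ for all $i$. Consider the iterated limit
$$\lim_{N_0}\lim_{\sigma_1}\lim_{N_1}\cdots\lim_{\sigma_n}\lim_{N_n},$$
where each $N_i$ runs along a free ultrafilter on $\N$. It defines an ultrapower of $Z$. Let $f(x)$ be the class of $F(z(x))$. Let $P^i,\Pi^i$ be the projections induced by $P_{N_i},\Pi_{N_i}$, and put $Q^i=I-P^i$. We claim:
\begin{enumerate}
\item[(a)] $\|Q^if(x)\|\le B_i$, and $Q^nf(x)=0$;
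\item[(b)] if $x,y$ differ only in place $i$, then $\|P^{i-1}(f(x)-f(y))\|\le\varepsilon$;
\item[(c)] in situation (C), $\|\Pi^iQ^if(x)\|\le\varepsilon$.
\end{enumerate}

For (a), replace the entries of $z(x)$ after the $i$-th by $0$. This changes its image by at most $B_i$. The new image is fixed before $N_i$ tends to infinity, so $Q^i$ annihilates it.

For (b), fix the variables up to $N=N_{i-1}$. Let $z[v]$ be $z(x)$ with its $i$-th entry replaced by $\rho_iv$, where $v\in X$. The class of $\rho_i^{-\alpha}P_NF(z[v])$ with respect to $\sigma_{i+1},\dots,\sigma_n$ defines an $(\alpha,\eta_i)$-map from $X$ into an ultrapower of $P_NZ$. In (B) and (C), that ultrapower is $P_NZ$ itself. Lemma~\ref{collapse} gives the bound $\rho_i^\alpha\varepsilon_i\le\varepsilon$.

For (c), let $\tilde F(v)$ be the coordinatewise limit of $F(z[v])$ in $\sigma_{i+1},\dots,\sigma_n$. Let $w$ be the coordinatewise limit of $\tilde F(\varphi^i_\sigma(x_i))$ in $\sigma$. Neither depends on $N$. By (\ref{near}),
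$$\lim_\sigma\|\Pi_N(\tilde F(\varphi^i_\sigma(x_i))-w)\|\le\rho_i^\alpha\varepsilon_i\qquad\mbox{for all }N.$$
Since $P_{N_i}-P_N$ has finite rank and $\|w-P_Nw\|\to0$, it follows that
$$\|\Pi^{i-1}(P^i-P^{i-1})f(x)\|\le\varepsilon2^{i-n-1}.$$
Now use $\Pi^iQ^if(x)=\sum_{k>i}\Pi^i\Pi^{k-1}(P^k-P^{k-1})f(x)$.

{\sl Step 2. The rotations.} Let $0<\varepsilon_0<1$. We choose the data of Step 1 with $\varepsilon\le\varepsilon_0$, together with a finite subgroup $M\subseteq\T^n$, a number $\tau\ge1$, indices $0=k_0<\dots<k_K\le n$, and $g_1,\dots,g_K\in M$. Each $g_b$ will differ from $1$ in just one place $i_b\in(k_{b-1},k_b]$, and will satisfy
\begin{equation}\label{moves}
\frac\tau2\le\rho_{i_b}|g_b(i_b)-1|\le\tau,\qquad\E_{x\in M}\|Q^{k_b}(f(xg_b)-f(x))\|\le\varepsilon_0\tau^\alpha.
\end{equation}

{\sl Case 1.} $r>2$. Take all radii equal to $1$, $\tau=2$ and $\varepsilon=\varepsilon_0$. The interval $(k_{b-1},k_b]$ will have length $m_b^2$, with $m_b$ even, and $M=\prod_bC_{m_b}^{m_b^2}$. Choose $m_K,\dots,m_1$ in this order. When $m_b$ is to be chosen, $\varepsilon'=\varepsilon_0/(3B_{k_b})$ is known, and we require
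$$A_{\varepsilon'}(2\pi m_b^{2/r-1})^\alpha\le\varepsilon_0/3.$$
Finally take $\eta$ so small that also $A_{\varepsilon'}\eta\le\varepsilon_0/3$ for each $b$.

Apply Lemma~\ref{torus}, with $\zeta=-1$, to $Q^{k_b}f$ on the $b$-th factor of $M$, and average over the other factors. By (a) and (\ref{step}), multiplication by $-1$ in some place $i_b\in(k_{b-1},k_b]$ satisfies (\ref{moves}).

{\sl Case 2.} $\alpha=1$. With $u$ as in (\ref{lower}), take $\varepsilon$ so that $3u2^{u-1}\varepsilon\le\varepsilon_0^u$. By Ramsey's theorem, choose $n$ such that every $[0,2]$-valued function on the pairs from $\{1,\dots,n\}$ oscillates by at most $\varepsilon$ on the pairs from some $2K$-element set. Working backwards, choose powers of two $\tau_n<\dots<\tau_1$ with $\tau_i\ge B_i/\varepsilon$, and put $\rho_i=\tau_i/\pi$. Let $M=\prod_iC_{2\tau_i}$.

For $i\le k$, let $g_{i,k}\in M$ have $e^{\pi\ii\tau_k/\tau_i}$ in place $i$ and $1$ elsewhere. It moves $z(x)$ by a distance between $\tau_k/2$ and $\tau_k$. For a contractive projection $P$, put
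$$\lambda_i(P,k)=\tau_k^{-1}\big(\E_x\|P(f(xg_{i,k})-f(x))\|^u\big)^{1/u}\in[0,2].$$
For $k\le l$ we have $g_{i,k}=g_{i,l}^{\tau_k/\tau_l}$, so the triangle inequality gives $\lambda_i(P,k)\le\lambda_i(P,l)$.

Choose $i_1<k_1<\dots<i_K<k_K$ on whose pairs $\lambda_i(I,k)$ oscillates by at most $\varepsilon$. Put $l=k_K$, $\tau=\tau_l$ and $g_b=g_{i_b,l}$. For $i=i_b$ and $k=k_b$, (a) gives
$$\lambda_i(P^k,l)\ge\lambda_i(P^k,k)\ge\lambda_i(I,k)-2B_k/\tau_k\ge\lambda_i(I,l)-3\varepsilon.$$
By (\ref{lower}), $\lambda_i(Q^k,l)^u\le3u2^{u-1}\varepsilon\le\varepsilon_0^u$. This gives (\ref{moves}).

{\sl Step 3. The vectors.} Put $R_b=P^{k_b}-P^{k_{b-1}}$ and $g_S=\prod_{b\in S}g_b$. By (b) and (\ref{moves}),
$$\E_x\|(I-R_b)(f(xg_b)-f(x))\|\le2\varepsilon_0\tau^\alpha.$$
By translation invariance, there is one $x\in M$ such that, for all $b$ and $S$,
$$\|(I-R_b)(f(xg_Sg_b)-f(xg_S))\|\le\kappa\tau^\alpha,\qquad\kappa=K2^{K+1}\varepsilon_0.$$
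The same bound holds with $I-R_b$ replaced by $R_{b'}$, $b'\ne b$, or by $I-\sum_{b'}R_{b'}$.

Put $v_b=\tau^{-\alpha}R_b(f(xg_b)-f(x))$ and $D_S=\tau^{-\alpha}(f(xg_S)-f(x))$. Go from $x$ to $xg_S$ one rotation at a time, starting with $g_b$ if $b\in S$. We see that $R_bD_S$ is within $K\kappa$ of $v_b$ when $b\in S$, and within $K\kappa$ of $0$ otherwise. Also $\|(I-\sum_bR_b)D_S\|\le K\kappa$. Hence
$$\Big\|D_S-\sum_{b\in S}v_b\Big\|\le K(K+1)\kappa.$$
On the other hand, (\ref{moves}) and the choice of $F$ give
$$\frac c2|S|^{1/t}-\varepsilon_0\le\|D_S\|\le|S|^{1/t}+\varepsilon_0.$$
In (C), replace $v_b$ by $(I-\Pi^{k_{b-1}})v_b$. By (c), this changes it by at most $2\varepsilon_0$.

For small $\varepsilon_0$, the required inequalities hold strictly for all nonempty $S$. They therefore hold in $Z$ at some index of the ultrapower. Finally, vectors in disjoint sets of rows satisfy $\|\sum v_b\|^q=\sum\|v_b\|^q$. So in (A) and (C) we have $K^{1/t}\asymp K^{1/q}$ for all $K$. \hfill$\Box$

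\begin{theorem}\label{obstruct}
\begin{enumerate}
\item[(1)] If $r>2$ and $\ell_r\prec_\alpha\ell_q(L_s)$, then $t\in\{q,s\}$.
\item[(2)] If $r<\min\{s,2\}$ and $\ell_r\prec_1\ell_q(L_s)$, then $r=q$.
\item[(3)] If $\ell_r\prec_1\ell_q(\ell_s)$, then $r\in\{q,s\}$.
\item[(4)] If $r>2$ and $\alpha s>2$, then $\ell_r(\ell_2)\not\prec_\alpha\ell_q(\ell_s)$.
\end{enumerate}
\end{theorem}

{\bf Proof.} Clauses (1) and (2) follow from Lemma~\ref{block} in situation (A).

(3) Suppose $r\ne s$. By (1) and (2), only the cases $r=2<s$ and $s<r$ remain. In the first, situation (C) gives $q=2$. In the second, take the disjointly supported vectors $v_b$ given by situation (B). If $q<r$, then $K^{1/\max\{q,s\}}\lesssim K^{1/r}$, which fails for large $K$. If $q>r$, let $K=kL$. Apply (F5) in each row $j$, with $a_b=\|v_b(j)\|_s^s$ and $\beta=q/s$, and sum over $j$. We obtain
$$k^{q/r}\lesssim k+L^{q/r-q/s}k^{q/r},$$
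which fails for large $k$ and $L$. Hence $q=r$.

(4) Otherwise situation (C) gives $t=q$. Then both $\alpha q$ and $\alpha s$ exceed $2$, which contradicts Lemma~\ref{KR} for the subspace $\ell_2$. \hfill$\Box$

For $L_r$ we must still exclude $t=q\ne s$. We do this by spreading the symmetrization over many Gaussian variables.

\begin{theorem}\label{gauss}
If $r>2$ and $L_r\prec_\alpha\ell_q(L_s)$, then $t=s$.
\end{theorem}

{\bf Proof.} Suppose $t\ne s$. By Theorem~\ref{obstruct}(1), $\alpha q=r>2$. Let $c$ be the constant of the rough embedding, and take $V,\Gamma,a,h$ from Lemma~\ref{invariant} for $\varepsilon=c/2$. We identify $L_r$ with $L_r(V)$.

Let $g_{k,i,\beta}$, for $i\le k$ and $\beta\in\Gamma$, be independent standard Gaussian variables on $[0,1]$. For $\sigma\in\Gamma^k$, define a standard Gaussian vector in $\mathbb R^\Gamma$ by
$$\xi_\sigma(\beta)=k^{-1/2}\sum_{i=1}^kg_{k,i,\sigma(i)\beta^{-1}}.$$
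Then $\xi_{\sigma\gamma}(\beta)=\xi_\sigma(\beta\gamma^{-1})$. For words of equal length, each coordinate of $\xi_\sigma-\xi_{\sigma'}$ has variance $2\operatorname{dist}(\sigma,\sigma')$.

The functions $\psi_\beta(y)=(y(\beta)-\max_{\beta'\ne\beta}y(\beta'))_+$ on $\mathbb R^\Gamma$ are Lipschitz, and at each point at most one of them is nonzero. For $x\in V$, put
$$\Phi_{\sigma_1,\dots,\sigma_n}x=\kappa\sum_{\beta\in\Gamma}\psi_\beta\Big(n^{-1/2}\sum_{l=1}^n\xi_{\sigma_l}\Big)\,\beta x\in L_r(V).$$
When the words have distinct lengths, the argument of $\psi_\beta$ is a standard Gaussian vector. So we can fix $\kappa$, independently of $n$, to make these maps isometric. Moreover:
\begin{enumerate}
\item[(i)] $\Phi_{\sigma_1\gamma,\dots,\sigma_n\gamma}x=\Phi_{\sigma_1,\dots,\sigma_n}\gamma x$;
\item[(ii)] replacing $\sigma_l$ by a word at distance $\delta$ changes $\Phi x$ by at most $A\delta^{1/2}\|x\|$;
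\item[(iii)] omitting the term $\xi_{\sigma_l}$ changes $\Phi x$ by at most $An^{-1/2}\|x\|$.
\end{enumerate}
Here $A$ depends only on $\Gamma$ and $r$.

Take $F$ as in Definition~\ref{rough} with $R=\|a\|+1$. For $x,y\in V$, define $H_{x,y}:\Sigma^n\to\ell_q$ by
$$H_{x,y}=\big(\|F_j(\Phi x)-F_j(\Phi y)\|\big)_j,$$
and put $d(x,y)=H_{x,y}^0$, using the ultrafilter of Lemma~\ref{filter}. The $d_j$ are $L_s$-pseudometrics with $\|d(x,y)\|_q\le\|x-y\|^\alpha+\eta$. By (i), (ii) and Lemma~\ref{filter},
$$\|d(\gamma x,\gamma y)-d(x,y)\|_q\le2n\eta.$$
If $\eta$ is small enough in terms of $n$, Lemma~\ref{invariant} gives $\|H^0\|\le c/2$ for $H=H_{a+h,a-h}$.

By (iii) and Lemma~\ref{tree}(3), $\delta_l(H)\le A'(n^{-\alpha/2}+\eta)$, with $A'$ independent of $n$ and $\eta$. Thus
$$c-\eta\le\Lim\|H\|\le c/2+A'n^{1/q}(n^{-\alpha/2}+\eta).$$
Since $1/q<\alpha/2$, this fails when $n$ is large and then $\eta$ is small. \hfill$\Box$

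\section{Applications to classical Banach spaces}

{\bf Proof of Theorem~\ref{table}.} By (F1) we may assume $p\le q$. Put $\alpha=p/q$.

\emph{Sufficiency.} In every case we find a H\"older$(\alpha)$ embedding into $\ell_q(Y)$ and apply (F1). For $p=q$ there is a linear embedding. For $p<q$ and $r>2$, the embeddings into $\ell_t$ and $L_t$ from (F1) suffice. For $p<q$ and $r\le2$, use Theorem~\ref{embed}: the space $\ell_q(Y)$ contains $\ell_q$ and $\ell_s$, and also $\ell_2$ when $Y=L_s$.

\emph{Necessity.} Assume $E(X,p)\le_BE(Y,q)$. By Theorem~\ref{necessary}, $X\prec_\alpha\ell_q(Y)$.

Let $r>2$. If $X=\ell_r$, then $t\in\{q,s\}$ by Theorem~\ref{obstruct}(1). If $X=L_r$, then $t=s$ by Theorem~\ref{gauss}. In the latter case $\alpha s=r>2$ and $X$ contains $\ell_r(\ell_2)$, so Theorem~\ref{obstruct}(4) excludes $Y=\ell_s$. These are the required conclusions both for $p<q$ and for $p=q$.

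Let $r\le2$ and $p<q$. The condition follows from Lemma~\ref{KR} if $Y=\ell_s$, and from the type inequality in (F1) if $Y=L_s$.

Finally let $r\le2$ and $p=q$. For $X=\ell_r$, Theorem~\ref{obstruct}(3) gives $r\in\{p,s\}$ if $Y=\ell_s$. If $Y=L_s$, Theorem~\ref{obstruct}(2) gives $r=p$ or $r\ge\min\{s,2\}$, and in the latter case $\ell_r$ embeds linearly into $L_s$. This also covers $X=L_2$. For $X=L_r$ with $r<2$, apply these conclusions to the subspaces $\ell_{r'}$ of $X$, where $r<r'<2$ and $r'\notin\{p,s\}$. They force $Y=L_s$ and $s\le r$, so $X$ embeds linearly into $Y$. \hfill$\Box$

Theorem~\ref{main} is the case $X=L_r$, $Y=L_s$. For $p=q$, the proof above gives exactly the exponents in its clause (1).

The next corollary removes the additional possibilities left open in \cite[Corollary 6.5]{ding}.

\begin{corollary}
Let $X\in\{\ell_r,L_r\}$ and $Y\in\{\ell_s,L_s\}$. Then $E(X,p)\sim_BE(Y,q)$ if and only if $p=q$ and $X$ is isomorphic to $Y$.
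\end{corollary}

{\bf Proof.} It is classical that two of these spaces which embed linearly into each other are isomorphic, and that one which embeds into $\ell_p$ is isomorphic to $\ell_p$. Apply Theorem~\ref{table} in both directions. \hfill$\Box$

\section{Further remarks}

Let $F(X;p)$ be the restriction of $E(X,p)$ to $\prod_nF_n$, where the $F_n\subseteq X$ are increasing finite sets with dense union. Ding asked in \cite[Remark 3.3]{ding2} whether $E(X,p)\sim_BF(X;p)$ always holds. By \cite[Theorem 4.8 and Lemma 7.1]{ding}, $F(L_r;p)\le_BE(\ell_r,p)$. Theorem~\ref{table} therefore gives a negative answer for every $L_r$ with $r\ne2$.

It remains to show that a Borel reduction need not come with a H\"older embedding. The obstruction is Kalton's interlacing argument \cite{kalton}.

{\bf Proof of Theorem~\ref{counter}.} Let $D_j$ be a maximal $2^{-j}$-separated subset of $c_0$, with the metric $\min\{\|x-y\|,1\}$. Its Lipschitz-free space $Y_j$ contains it isometrically. Since $D_j$ is countable, bounded and uniformly discrete, $Y_j$ is isomorphic to $\ell_1$ (see \cite{kaltonfree}). Let $Y$ be the $\ell_q$-sum of the $Y_j$.

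Replacing each $x(j)$ by the first point of $D_j$ within distance $2^{-j}$, in a fixed enumeration, reduces $E(c_0,q)$ to $E(Y,q)$. Also $E(c_0,p)\le_BE(c_0,q)$ for $p\le q$, by \cite[Theorem 6.8]{ding}.

Put $x_k(n_1,\dots,n_k)=k^{-1}\sum_l1_{[0,n_l]}\in c_0$, and use a free ultrafilter on $\N$. Let $G:c_0\to\ell_u$ satisfy $\|Gx-Gy\|\le A\|x-y\|^\alpha$, and put $H=G\circ x_k$. Interlaced tuples give points at distance at most $1/k$. Lemma~\ref{tree}(2), applied to $H(n_1,n_3,\dots)-H(n_2,n_4,\dots)$, gives $\sum_l\delta_l(H)^u\le(Ak^{-\alpha})^u$. Hence
\begin{equation}\label{interlace}
\Lim\|H-H^0\|\le Ak^{-\alpha}.
\end{equation}

Suppose that $T:c_0\to\ell_q(Y)$ is a H\"older$(\alpha)$ embedding with upper constant $1$. Write $\ell_q(Y)$ as an $\ell_q$-sum of spaces isomorphic to $\ell_1$, and let $\Pi_N$ project onto the first $N$ summands. Fix $k$, and apply (\ref{interlace}) to the sequence of norms of the coordinates of $T$. We obtain $N$ such that $\Lim\|(I-\Pi_N)Tx_k\|\le2k^{-\alpha}$.

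If $k\mid m$ and $n_1<\dots<n_m$, then $x_m(n_1,\dots,n_m)$ is within $1/k$ of $x_k(n_{m/k},n_{2m/k},\dots,n_m)$. So $\Lim\|(I-\Pi_N)Tx_m\|\le3k^{-\alpha}$. The range of $\Pi_N$ is isomorphic to $\ell_1$, so (\ref{interlace}) also applies to $\Pi_NT$. Together these give
$$\Lim\|Tx_m(n_1,\dots,n_m)-Tx_m(n_{m+1},\dots,n_{2m})\|\le6k^{-\alpha}+A_Nm^{-\alpha},$$
with $A_N$ independent of $m$. The two points of $c_0$ here are at distance $1$. Letting $m\to\infty$ and then $k\to\infty$ contradicts the lower estimate for $T$. \hfill$\Box$

\end{document}
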